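\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hi}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Ca}{\mathcal C}
\newcommand{\Be}{\mathcal B}
\newcommand{\Ri}{\mathcal R}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\db}{\bar\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\DeclareMathOperator{\Area}{Area}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}

\title[Non-squeezing for NLS and its failure for smooth flows]{Non-squeezing for the nonlinear Schr\"odinger equation on $\R^d$ and its failure for uniformly smooth Hamiltonian flows}
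\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove symplectic non-squeezing for $iu_t=-\Delta u\pm|u|^pu$ on $\R^d$, for all $d\geq1$ and $0<p\leq 4/d$, on every ball of $L^2$ on which the flow is defined. In the focusing mass-critical case, we assume neither a restriction on the mass nor uniform space-time bounds. At the critical power the time interval may be infinite, so the result includes the scattering operator.

The proof relies on continuity in the weak topology. We show that no derivative bounds can take its place: there is a Hamiltonian on $\ell^2$, bounded together with all its derivatives, whose flow carries a given ball into an arbitrarily thin cylinder. This answers a question of Abbondandolo.
\end{abstract}

\maketitle

\section{Introduction}

We study the equation
\begin{equation}\label{NLS}\tag{NLS}
iu_t=-\Delta u+F(u),\qquad F(u)=\mu|u|^pu,
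\end{equation}
on $\R^d$, where $d\geq1$, $\mu=\pm1$, and $0<p\leq4/d$. These are all the powers for which the phase space $L^2(\R^d)$ is subcritical or critical for scaling.

\begin{defn}
A separable complex Hilbert space $\Hi$, with inner product linear in the second entry, carries the symplectic form $\omega(h,k)=\Im\langle h,k\rangle$. A \emph{symplectic embedding} is a $C^1$ diffeomorphism between open subsets of $\Hi$ that preserves $\omega$.
\end{defn}

Finite and infinite times will be treated together. Fix an interval $I=(a,b)$, which must be bounded if $p<4/d$ and is arbitrary if $p=4/d$. Let
$$
X(I)=L^q_tL^{p+2}_x(I\times\R^d),\qquad q=\tfrac{4(p+2)}{dp}.
$$
We write $\D_I$ for the set of $z\in L^2(\R^d)$ for which the equation
\begin{equation}\label{Duhamel}
u(t)=e^{it\Delta}z-i\int_a^te^{i(t-s)\Delta}F(u(s))\,ds
\end{equation}
has a solution $u\in X(I)$. The solution is then unique, and we set
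$$
S_I(z)=\lim_{t\uparrow b}e^{-it\Delta}u(t).
$$
If $I=(0,T)$, then $\D_I$ consists of the data whose solutions exist through time $T$, and $u(T)=e^{iT\Delta}S_I(u(0))$. If $I=(-\infty,0)$, then $S_I$ is the wave operator. If $I=\R$, it is the scattering operator. The set $\D_I$ is open, and the following is known about its size. Here $Q$ is the ground state, the positive radial decaying solution of $\Delta Q+Q^{1+4/d}=Q$.

\begin{thm}[Tsutsumi \cite{Tsutsumi}, Dodson \cite{D3,D1,D2,Dfoc}]\label{T:GWP}
Let $M>0$. If $\mu=-1$ and $p=4/d$, assume that $M<\|Q\|_2$. Then every solution of \eqref{NLS} with $L^2$ norm at most $M$ is global and obeys $\|u\|_{X(I)}\leq C(M,I)$.
\end{thm}

Thus $\D_I=L^2$ except in the focusing mass-critical case, where blowup occurs.

Gromov \cite{Gromov} proved that a ball in $\C^n$ cannot be embedded symplectically in a cylinder $\{|z_1|<r\}$ of smaller radius. Killip, Visan, and Zhang \cite{KVZ} proved the corresponding statement for the finite-time flow of \eqref{NLS} with $d=p=2$ and $\mu=1$. Our first theorem extends theirs to every case in which $S_I$ is defined on the ball.

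\begin{thm}[Non-squeezing for NLS]\label{T:NLS}
Let $d\geq1$, $0<p\leq4/d$, $\mu=\pm1$, and let $I$ be as above. If $B(z_*,R)\subset\D_I$ and $\|l\|_2=1$, then
$$
\Area\bigl\{\langle l,S_I(z)\rangle:z\in B(z_*,R)\bigr\}\geq\pi R^2.
$$
In particular, for each $\alpha\in\C$ and $0<r<R$ there exists $z\in B(z_*,R)$ such that $|\langle l,S_I(z)\rangle-\alpha|>r$.
\end{thm}

To recover the theorem of \cite{KVZ}, take $I=(0,T)$ and replace $l$ by $e^{-iT\Delta}l$. Conservation of mass gives equality when $z_*=0$. In the focusing critical case the center of the ball may have any mass; for finite times it may be a soliton or a multi-soliton, for example. We assume only that the individual solutions exist. That they obey uniform bounds is part of what we prove.

The geometric input is the following criterion. Its relation to earlier work, especially \cite{Cic,ST}, is discussed below.

\begin{thm}[Non-squeezing criterion]\label{T:weak}
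Let $\Phi:B(z_*,R)\to\Hi$ be a symplectic embedding. Suppose that
\begin{equation}\label{W}
\Phi(z_n)\wto\Phi(z)\qtq{and}D\Phi(z_n)h_n\wto D\Phi(z)h
\end{equation}
whenever $z_n\wto z$, $h_n\wto h$, and $\sup_n\|z_n-z_*\|<R$. Then for every unit vector $l$, the set $\{\langle l,\Phi(z)\rangle:z\in B(z_*,R)\}$ has area at least $\pi R^2$.
\end{thm}

If $D\Phi$ is uniformly continuous, the second condition in \eqref{W} follows from the first, because $D\Phi(z)h$ is then a uniform limit of difference quotients.

One would like to do without the weak topology altogether. Abbondandolo \cite{Abb} recently showed that some hypothesis is needed, by constructing a smooth symplectomorphism of $\ell^2$ that squeezes a ball. His map is not uniformly continuous on that ball, in contrast with the flows considered above. He asked whether non-squeezing holds for symplectomorphisms all of whose derivatives are bounded on bounded sets. A positive answer would make the theorem of \cite{KVZ} a consequence of space-time bounds alone. We show that the answer is negative.

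\begin{thm}[Squeezing with bounded derivatives]\label{T:squeeze}
Let $\Hi$ be infinite dimensional, $\|l\|=1$, and $0<r<R$. There is a smooth Hamiltonian $H:[0,1]\times\Hi\to\R$, with bounded support and with bounded derivatives of every order, whose time-one map $\Phi$ satisfies
$$
|\langle l,\Phi(z)\rangle|<r\qtq{for all}z\in B(0,R).
$$
In particular, every derivative of $\Phi$ and of $\Phi^{-1}$ is bounded on $\Hi$. If $B(0,R)$ is replaced by a suitable translate, one may require in addition that $H$ is invariant under phase rotations, so that its flow conserves mass.
\end{thm}

For symplectomorphisms with bounded derivatives, therefore, weak continuity implies non-squeezing and cannot be omitted. We do not know whether the first condition in \eqref{W} suffices when nothing is assumed about the derivative.

\subsection{Prior work}
Kuksin \cite{Kuksin} proved non-squeezing for compact perturbations of linear flows. Equations on tori outside this class were treated by finite-dimensional approximation in \cite{Bourgain,CKSTT,Mendelson}. The long-time result of \cite{Mendelson}, which is at critical regularity, is conditional on uniform space-time bounds. The first result in infinite volume is \cite{KVZ}, whose authors remark that their method applies to the mass-critical problem in other dimensions. It was followed by results on the line for the cubic NLS \cite{KVZline}, for KdV \cite{Ntekoume}, and for the defocusing quintic NLS \cite{MSZ}.

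There are also arguments that work directly in Hilbert space. Abbondandolo and Majer \cite{AM} treated balls with convex image. Sukhov and Tumanov \cite{ST} constructed pseudoholomorphic discs from a Beltrami equation and Schauder's theorem, assuming bounds for $D\Phi$ on a scale of Hilbert spaces. Cicmilovi\'c \cite{Cic} used pseudoholomorphic curves to prove an abstract theorem that recovers several of the PDE results. As we recall it, that theorem also rests on continuity in the weak topology, and its applications include mass-subcritical and mass-critical NLS. We have not been able to compare the statements in detail. We therefore claim no priority for Theorem~\ref{T:weak}, nor for those finite-time cases of Theorem~\ref{T:NLS} in which Theorem~\ref{T:GWP} already supplies uniform bounds. We include a proof of the criterion, by a variant of the method of \cite{ST}.

To our knowledge, Theorem~\ref{T:NLS} is new for the focusing critical equation without a mass restriction and for the scattering operator. (The pseudoconformal transformation turns a wave operator into a finite-time flow. The scattering operator is a composition of two such maps, and non-squeezing of the factors does not formally pass to a composition.) The closest predecessor of Theorem~\ref{T:squeeze} is \cite{Abb}. Cutoffs in the tail sums $\sum_{j\geq k}|x_j|^2$ are used both there and in Lemma~\ref{L:v}; in other respects the constructions differ.

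\subsection{Outline of proof}
In Section~\ref{S:3} we check that $S_I$ is a symplectic embedding. In Section~\ref{S:4} we deduce \eqref{W} from local smoothing, on any set where the solutions are bounded in $X(I)$. No profile decomposition is needed. We then show that such bounds are automatic on balls. In the focusing critical case, the virial identity forces a ball in $\D_I$ to have radius at most $\|Q\|_2$. The part of a sequence that is lost in a weak limit thus lies below the ground state, where Theorem~\ref{T:GWP} applies. Section~\ref{S:5} constructs the curves used to prove Theorem~\ref{T:weak}.

Theorem~\ref{T:squeeze} starts from the failure of Brouwer's theorem for Lipschitz maps of the Hilbert ball \cite{LS}. In Section~\ref{S:6} we use this to remove a line of saddle points of infinite index and coindex, leaving a function whose gradient is bounded away from zero. This gives a local way to separate two intersecting Lagrangian submanifolds. In Section~\ref{S:7} we combine it with a submersion of Hilbert space onto its unit sphere and show that any ball can be moved off itself by an arbitrarily small Hamiltonian. The wrapping construction of Lalonde and McDuff \cite{LM} then produces squeezing. The three theorems are proved in Section~\ref{S:8}.

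\section{Preliminaries}

Balls $B(z,R)$ are open. Derivatives are taken in the real sense. We write $h\cdot k=\Re\langle h,k\rangle$, and $A^T$ for the transpose with respect to this real inner product. Norms in abstract Hilbert spaces are also denoted by $|\cdot|$.

\subsection{Linear estimates}
Let $X=X(I)$ and let $X'=L^{q'}_tL^{(p+2)'}_x$ be its dual. Constants may depend on $d$, $p$, and $I$. Put
$$
\E z=e^{it\Delta}z,\qquad \G f(t)=-i\int_a^te^{i(t-s)\Delta}f(s)\,ds.
$$
By the Strichartz estimates (see \cite{Caz}), the maps $\E:L^2\to X$, $\E^*:X'\to L^2$, and $\G:X'\to X\cap L^\infty_tL^2_x$ are bounded. H\"older's inequality gives
\begin{equation}\label{Holder}
\bigl\||w|^pv\bigr\|_{X'(J)}\lesssim\|w\|_{X(J)}^p\|v\|_{X(J)}\qtq{for}J\subset I.
\end{equation}
The suppressed factor is $|J|^{1-dp/4}$, which is why $I$ must be bounded when $p<4/d$. We also use local smoothing \cite{CS}: if $J$ is a bounded interval, $B\subset\R^d$ is a ball, and $\hat z$ is supported in $\{|\xi|\geq N\}$ with $N\geq1$, then
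\begin{equation}\label{smoothing}
\|e^{it\Delta}z\|_{L^2(J\times B)}\lesssim_{J,B}N^{-1/2}\|z\|_2.
\end{equation}

\subsection{The Cauchy transform}
For $s>2$ and compactly supported $f\in L^s(\C;\Hi)$, let
$$
\Ca f(\zeta)=\frac1\pi\int_\C\Bigl(\frac1{\zeta-\tau}+\frac1\tau\Bigr)f(\tau)\,d^2\tau,\qquad \Be f=\partial\Ca f.
$$
Then $\Ca f$ is bounded, $\Ca f(0)=0$, $\db\Ca f=f$, and
\begin{equation}\label{Cauchy}
|\Ca f(\zeta)-\Ca f(\zeta')|\lesssim_s|\zeta-\zeta'|^{1-2/s}\|f\|_s.
\end{equation}
The Beurling transform $\Be$ is an isometry on $L^2$, and its norm $\|\Be\|_s$ on $L^s$ tends to $1$ as $s\downarrow2$. See \cite{AIM} for the scalar case. The kernel estimates are the same for $\Hi$-valued functions, and the bounds for $\Be$ carry over by the Marcinkiewicz--Zygmund theorem.

\subsection{Hamiltonian flows}
The vector field of a Hamiltonian $H$ is defined by $\omega(X_H,\cdot)=dH$. In coordinates $z=x+iy$, its flow is $\dot x=\nabla_yH$, $\dot y=-\nabla_xH$. We write $C_b^\infty$ for the class of smooth maps that are bounded together with each of their derivatives. Hamiltonians in $C_b^\infty([0,1]\times\Hi)$, and their time-one maps, will be called \emph{admissible}. Their flows $\alpha_t$ exist globally, and $\alpha_t^{\pm1}-\id\in C_b^\infty$ jointly in all variables.

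If $H$ and $K$ generate $\alpha_t$ and $\beta_t$, and $\Gamma$ is a diffeomorphism with $\Gamma^*\omega=\lambda\omega$, then
\begin{equation}\label{rules}
H_t+K_t\circ\alpha_t^{-1},\qquad-H_t\circ\alpha_t,\qquad\lambda H_t\circ\Gamma^{-1}
\end{equation}
generate $\alpha_t\beta_t$, $\alpha_t^{-1}$, and $\Gamma\alpha_t\Gamma^{-1}$, respectively. In particular, the admissible maps form a group. By reparametrizing time we may assume that $H_t=0$ for $t$ near $0$ and $1$, at the cost of doubling $\sup|H|$.

\section{Well-posedness theory}\label{S:3}

The results of this section are standard. We give short proofs that cover all the cases we need at once.

\begin{lem}\label{L:linear}
Let $\mathcal V(t,x):\C\to\C$ be a measurable family of real-linear maps with $|\mathcal V|\leq|w|^p$, where $\|w\|_X\leq L$. Then $1-\G\mathcal V$ is invertible on $X((a,t))$ for every $a<t\leq b$, and its inverse has norm at most $C(L)$.
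\end{lem}

\begin{proof}
Split the interval into $O_L(1)$ subintervals on which $w$ has small norm. By \eqref{Holder}, $\G\mathcal V$ is then a block triangular matrix with bounded entries, whose diagonal blocks have norm at most $1/2$.
\end{proof}

We may write $F(u)-F(\tilde u)=\mathcal V(u-\tilde u)$ with $|\mathcal V|\lesssim(|u|+|\tilde u|)^p$. Hence solutions of \eqref{Duhamel} are unique in $X$.

\begin{lem}[Stability]\label{L:stab}
Let $z\in\D_I$ have solution $u$. Suppose $\tilde u=\E z+\G F(\tilde u)+e$, where $\|\tilde u\|_X\leq L$ and $\|e\|_X$ is sufficiently small depending on $L$. Then $\|u-\tilde u\|_X\leq1$.
\end{lem}

\begin{proof}
Whenever $\|u-\tilde u\|_{X((a,t))}\leq1$, Lemma~\ref{L:linear} improves this bound to $C(L)\|e\|_X\leq1/2$. The norm is continuous in $t$ and tends to zero as $t\downarrow a$.
\end{proof}

\begin{prop}\label{P:symp}
The set $\D_I$ is open, and $S_I:\D_I\to L^2$ is a symplectic embedding. Solutions satisfy $\|u(t)\|_2=\|z\|_2$, and
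\begin{equation}\label{DS}
S_I(z)=z-i\E^*F(u),\qquad DS_I(z)h=h-i\E^*F'(u)v,
\end{equation}
where $v\in X$ is the solution of $v=\E h+\G F'(u)v$.
\end{prop}

\begin{proof}
The difference $|F'(u)-F'(\tilde u)|$ is bounded by a multiple of $|u-\tilde u|^p$ if $p\leq1$, and of $(|u|+|\tilde u|)^{p-1}|u-\tilde u|$ if $p>1$. Thus $F:X\to X'$ is $C^1$. By Lemma~\ref{L:linear}, the implicit function theorem applies to $u-\G F(u)=\E z$. So $\D_I$ is open, $S_I$ is $C^1$, and \eqref{DS} holds. Solving backward from $b$ in the same way gives a $C^1$ inverse defined on an open set.

For $f,g\in X'$, $v=\E h+\G f$, and $w=\E k+\G g$, we have
$$
\langle h-i\E^*f,k-i\E^*g\rangle-\langle h,k\rangle=i\int_I\bigl(\langle f,w\rangle-\langle v,g\rangle\bigr)\,dt.
$$
This is the product rule when $f,g$ are test functions, and it extends by density. Take $f=F'(u)v$ and $g=F'(u)w$. The map $F'(u)$ is symmetric, being the Hessian of $\mu|u|^{p+2}/(p+2)$. Hence the right side has zero imaginary part, and $DS_I(z)$ preserves $\omega$. Taking instead $h=k=z$ and $f=g=F(u)$ on $(a,t)$ gives conservation of mass.
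\end{proof}

When $a=-\infty$, contraction mapping solves \eqref{Duhamel} near $-\infty$ for every $z$. By conservation of mass, Theorem~\ref{T:GWP} therefore applies to all data with $\|z\|_2\leq M$ in this case too.

\section{Continuity in the weak $L^2$ topology}\label{S:4}

\begin{lem}\label{L:compact}
For a bounded interval $J\subset I$ and a ball $B\subset\R^d$, the operators $\E:L^2\to L^2(J\times B)$ and $\G:X'\to L^2(J\times B)$ are compact.
\end{lem}

\begin{proof}
On frequencies $|\xi|\leq N$, the operator $\E$ is Hilbert--Schmidt. By \eqref{smoothing}, the remainder has norm $O(N^{-1/2})$. So $\E$ is compact.

Divide $J$ into finitely many intervals $J_k=(t_k,t_{k+1})$ of length at most $\delta$. On $J_k$,
$$
\G f=-i\E\E^*(1_{t<t_k}f)+\G(1_{J_k}f).
$$
The first terms define a compact operator. Since $q'\leq2$, the second terms obey
$$
\sum_k\|\G(1_{J_k}f)\|_{L^2(J_k\times\R^d)}^2\lesssim\delta\sum_k\|f\|_{X'(J_k)}^2\leq\delta\|f\|_{X'}^2.
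$$
Thus $\G$ is a norm limit of compact operators.
\end{proof}

\begin{prop}[Weak continuity]\label{P:weak}
Suppose $z_n\in\D_I$, $z_n\wto z$, and $h_n\wto h$, and that the solutions $u_n$ with data $z_n$ are bounded in $X$. Then $z\in\D_I$, the $u_n$ converge in $L^2_{\mathrm{loc}}(I\times\R^d)$ to the solution with data $z$, and
$$
S_I(z_n)\wto S_I(z),\qquad DS_I(z_n)h_n\wto DS_I(z)h.
$$
\end{prop}

\begin{proof}
By uniqueness, it suffices to prove this along a subsequence of any given subsequence. Let $v_n=\E h_n+\G F'(u_n)v_n$. By Lemma~\ref{L:linear}, $v_n$ is bounded in $X$. Hence $F(u_n)$ and $F'(u_n)v_n$ are bounded in $X'$. By Lemma~\ref{L:compact}, we may assume that $u_n\to u$ and $v_n\to v$ in $L^2_{\mathrm{loc}}$, almost everywhere, and weakly in $X$. Then $F(u_n)\to F(u)$ and $F'(u_n)v_n\to F'(u)v$ almost everywhere. Being bounded in the reflexive space $X'$, these sequences also converge weakly there. We may now pass to the limit in the equations for $u_n$ and $v_n$, and in \eqref{DS}.
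\end{proof}

The next two results remove the boundedness hypothesis.

\begin{lem}\label{L:radius}
Let $\mu=-1$ and $p=4/d$. If $B(z_*,R)\subset\D_I$, then $R\leq\|Q\|_2$.
\end{lem}

\begin{proof}
Suppose first that $a$ is finite. Translating time, we may take $a=0$. Assume $R>\|Q\|_2$. Choose $g=cQ$ with $c>1$ and a Schwartz function $\phi$ such that $\|g\|_2+\|\phi-z_*\|_2<R$. The data $z_\lambda=\phi+\lambda^{d/2}g(\lambda\,\cdot)$ belong to $B(z_*,R)$. The energy
$$
E(u)=\int\tfrac12|\nabla u|^2-\tfrac1{p+2}|u|^{p+2}\,dx
$$
vanishes at $Q$. So $E(g)<0$, and $E(z_\lambda)=\lambda^2(E(g)+o(1))$ as $\lambda\to\infty$.

As the solution with data $z_\lambda$ lies in $X(I)$, it retains its $H^1$ regularity and finite variance throughout $I$. The virial identity (see \cite{Caz,Glassey} for these facts) gives
$$
\int|x|^2|u(t)|^2\,dx\leq C+C\lambda t+8E(z_\lambda)t^2\qtq{for}t\in I,
$$
with $C$ independent of $\lambda\geq1$. For large $\lambda$, the right side is negative at a time $t=O(1/\lambda)$ belonging to $I$. This is a contradiction.

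If $a=-\infty$, choose $\tau>0$ with $-\tau<b$. The pseudoconformal transformation
$$
u\mapsto t^{-d/2}e^{i|x|^2/4t}u(-1/t,x/t)
$$
preserves the equation, is unitary at each time, and maps $X((-\infty,-\tau))$ isometrically onto $X((0,1/\tau))$. It takes $e^{it\Delta}z$ to $e^{it\Delta}\mathcal Uz$, where $\mathcal U$ is a unitary rescaled Fourier transform. Thus $\mathcal U\D_I\subset\D_{(0,1/\tau)}$, and the first case applies.
\end{proof}

\begin{prop}[Existence implies uniform bounds]\label{P:bounds}
If $B(z_*,R)\subset\D_I$ and $R_1<R$, then the solutions with $\|z-z_*\|_2\leq R_1$ form a bounded subset of $X$.
\end{prop}

\begin{proof}
By Theorem~\ref{T:GWP}, we need only consider $\mu=-1$ and $p=4/d$. Then $X=L^{p+2}_{t,x}$. Suppose $\|z_n-z_*\|_2\leq R_1$ and $\|u_n\|_X\to\infty$. We may assume that $z_n\wto z$. Then $z\in B(z_*,R)$, so it has a solution $u\in X$. By Lemma~\ref{L:radius},
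$$
\limsup_n\|z_n-z\|_2^2=\limsup_n\|z_n-z_*\|_2^2-\|z-z_*\|_2^2\leq R_1^2<\|Q\|_2^2.
$$
By Theorem~\ref{T:GWP}, for large $n$ the solutions $w_n$ with data $z_n-z$ exist and are bounded in $X$. By Proposition~\ref{P:weak}, $w_n\to0$ in $L^2_{\mathrm{loc}}$. For $0<\gamma<p+2$, it follows that $|w_n|^\gamma\wto0$ in $L^{(p+2)/\gamma}_{t,x}$, and so
$$
\iint|u|^{p+2-\gamma}|w_n|^\gamma\,dx\,dt\to0.
$$
Together with the pointwise bound
$$
|F(u+w_n)-F(u)-F(w_n)|\lesssim|u|^p|w_n|+|u||w_n|^p,
$$
this shows that $F(u+w_n)-F(u)-F(w_n)\to0$ in $X'$. Lemma~\ref{L:stab}, with data $z_n$ and $\tilde u=u+w_n$, now gives $\|u_n-u-w_n\|_X\leq1$ for large $n$. This contradicts $\|u_n\|_X\to\infty$.
\end{proof}

\section{Pseudoholomorphic curves in Hilbert space}\label{S:5}

Throughout this section, $\Phi$ and $l$ are as in Theorem~\ref{T:weak}, with $z_*=0$ and $\Phi(0)=0$. For $w\in\Hi$ we write $w_1=\langle l,w\rangle$ and $w^\perp=w-w_1l$. Fix $R_1<R$. The set $K=\Phi(\overline{B(0,R_1)})$ is weakly compact, and $\Phi:\overline{B(0,R_1)}\to K$ is a homeomorphism for the weak topologies. Let $\Sigma=\{w_1:w\in K\}$, and let $\Sigma'\subset\C$ be any compact neighborhood of $\Sigma$. We split $D\Phi(z)=P(z)+N(z)$ into its complex-linear and antilinear parts.

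\begin{lem}\label{L:A}
The operators $P(z)$ are invertible. There exist $\kappa<1$ and real-linear operators $A(w)$, $w\in\Hi$, with $\|A(w)\|\leq\kappa$, such that
\begin{enumerate}
\item $A(\Phi(z))=N(z)P(z)^{-1}$ for $|z|\leq R_1$;
\item $A(w)=0$ if $w_1\notin\Sigma'$;
\item if $w_n\wto w$, then $A(w_n)^Te\to A(w)^Te$ in norm for every $e\in\Hi$.
\end{enumerate}
\end{lem}

\begin{proof}
Weakly convergent sequences are bounded. So \eqref{W} and weak compactness show that $L=\sup_{|z|\leq R_1}\|D\Phi(z)\|$ is finite. Preservation of $\omega(h,ih)$ reads
\begin{equation}\label{PN}
|Ph|^2-|Nh|^2=|h|^2.
\end{equation}
The inverse of $D\Phi$ is the symplectic map $-i(D\Phi)^Ti$, whose complex-linear part is $P^T$. Thus $|Ph|\geq|h|$ and $|P^Th|\geq|h|$, so $P$ is invertible with $\|P^{-1}\|\leq1$. Since $\|P\|\leq L$, \eqref{PN} also gives $\|NP^{-1}\|\leq\kappa:=(1-L^{-2})^{1/2}$.

Let $z_n\wto z$ in $\overline{B(0,R_1)}$, and put $h_n=(D\Phi(z_n)-D\Phi(z))^Te$. Applying \eqref{W} with a constant tangent vector shows that $h_n\wto0$. Applying it again,
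$$
|h_n|^2=e\cdot(D\Phi(z_n)-D\Phi(z))h_n\to0.
$$
Hence $P(z_n)^T$ and $N(z_n)^T$ converge strongly, and so do the uniformly bounded inverses of $P(z_n)^T$. This proves (3) on $K$, with $A$ defined by (1).

Let $(e_j)$ be an orthonormal basis. The norm $(\sum_j2^{-j}|\langle e_j,w\rangle|^2)^{1/2}$ induces the weak topology on bounded sets, so $K$ is compact for this norm. Give the bounded operators the locally convex topology defined by the seminorms $A\mapsto|A^Te|$. Dugundji's theorem \cite{Dug} states that a continuous map from a closed subset of a metric space to a locally convex space has a continuous extension with values in the convex hull of its range. It extends $A$ to $\Hi$, retaining (3) and the bound $\kappa$. To obtain (2), multiply by a continuous function of $w_1$ with values in $[0,1]$ that equals $1$ on $\Sigma$ and vanishes off $\Sigma'$.
\end{proof}

\begin{prop}\label{P:curve}
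There is a continuous $u\in W^{1,2}_{\mathrm{loc}}(\C;\Hi)$ with $u(0)=0$ and $\db u=A(u)\partial u$, such that $\Omega=u_1^{-1}(\Sigma')$ is compact and
\begin{equation}\label{upper}
\int_\Omega\bigl(|\partial u|^2-|\db u|^2\bigr)\leq\Area(\Sigma').
\end{equation}
\end{prop}

\begin{proof}
Fix $s>2$ with $\kappa\|\Be\|_s<1$, and let $\mathbb D$ be a large closed disc centered at $0$. For $f\in L^s(\mathbb D;\Hi)$, extended by zero, put
$$
u_f(\zeta)=\zeta l+\Ca f(\zeta),\qquad\Gamma(f)=1_{\mathbb D}A(u_f)(l+\Be f).
$$
The map $\Gamma$ preserves the closed ball of radius $\Area(\mathbb D)^{1/s}/(1-\kappa\|\Be\|_s)$ in $L^s$. If $f_n\wto f$, then $u_{f_n}(\zeta)\wto u_f(\zeta)$ for every $\zeta$. By Lemma~\ref{L:A} and dominated convergence, $A(u_{f_n})^Tg\to A(u_f)^Tg$ in $L^{s'}$ for each $g\in L^{s'}$. Therefore $\Gamma(f_n)\wto\Gamma(f)$. The ball is compact and metrizable in the weak topology, so the Schauder--Tychonoff theorem gives a fixed point $f$.

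Let $u=u_f$ and $\Omega_0=\mathbb D\cap u_1^{-1}(\Sigma')$. Then $\db u=f$ vanishes off $\Omega_0$, and $|\db u|\leq\kappa|\partial u|$. Write $|\partial u|^2-|\db u|^2=J_1+J^\perp$, separating the contributions of $u_1$ and $u^\perp$. Both terms are nonnegative off $\Omega_0$. Since
$$
\int_\C J^\perp=\|\Be f^\perp\|_2^2-\|f^\perp\|_2^2=0,
$$
we have $\int_{\Omega_0}J^\perp\leq0$. The term $J_1$ is the Jacobian of $u_1(\zeta)=\zeta+O(1)$, a proper map of degree one. If $\chi\in C_c^\infty(\C)$ is nonnegative and equals $1$ on $\Sigma'$, then
$$
\int_{\Omega_0}J_1\leq\int_\C\chi(u_1)J_1=\int_\C\chi.
$$
The degree formula used here follows from the smooth case by mollifying $u_1$. Minimizing over $\chi$ proves \eqref{upper} with $\Omega_0$ in place of $\Omega$.

It remains to show that $\Omega\subset\mathbb D$ when $\mathbb D$ is large; the factor $1_{\mathbb D}$ can then be dropped from the equation. We have just seen that $(1-\kappa^2)\|\partial u\|_{L^2(\Omega_0)}^2\leq\Area(\Sigma')$. As $l=\partial u-\Be f$,
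$$
\Area(\Omega_0)^{1/2}\leq\|\partial u\|_{L^2(\Omega_0)}+\|f\|_2\leq2\|\partial u\|_{L^2(\Omega_0)}.
$$
The fixed point equation gives $(1-\kappa\|\Be\|_s)\|f\|_s\leq\Area(\Omega_0)^{1/s}$. Hence $\|f\|_s$ is bounded independently of $\mathbb D$. By \eqref{Cauchy}, $|u_1(\zeta)-\zeta|\leq C|\zeta|^{1-2/s}$ with $C$ independent of $\mathbb D$. This confines $\Omega$ to a fixed disc.
\end{proof}

The matching lower bound is Lelong's inequality.

\begin{lem}\label{L:Lelong}
Let $U\ni0$ be open in $\C$, and let $v:U\to\Hi$ be holomorphic with $v(0)=0$. If $\{|v|\leq\rho\}$ is compact for some $\rho>0$, then $\int_U|\partial v|^2\geq\pi\rho^2$.
\end{lem}

\begin{proof}
We may assume that $U$ is connected; then $v$ is not constant. Put $m=|v|^2/\rho^2$. The function $\log m$ is subharmonic, and the measure $\Delta\log m$ has mass at least $4\pi$ at $0$. The function $g=(m-1-\log m)1_{m<1}$ has compact support and is $C^{1,1}$ away from the zeros of $v$. Hence
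$$
0=\int\Delta g=\int_{m<1}(\Delta m-\Delta\log m)\leq\frac4{\rho^2}\int_U|\partial v|^2-4\pi.\qedhere
$$
\end{proof}

\section{Removing a saddle of infinite index}\label{S:6}

We turn to Theorem~\ref{T:squeeze}. In this section, $\ell^2$ is the space of real square-summable sequences $(x_k)_{k\geq1}$. We need a smooth map with no approximate fixed points; compare \cite{LS}.

\begin{lem}\label{L:v}
There is a smooth map $v:\ell^2\to\ell^2$, with all derivatives bounded on bounded sets, such that $|v(x)|=1$ and $|x-v(x)|\geq1/2$ for all $x$.
\end{lem}

\begin{proof}
Let $m_k(x)=\sum_{j\geq k}x_j^2$. Choose a smooth $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,1/8]$ and vanishes on $[1/4,\infty)$. With the convention $x_0=1$, define
$$
w(x)=\bigl(\chi(m_k(x))\,x_{k-1}\bigr)_{k\geq1}.
$$
The map $x\mapsto(m_k)$ is a continuous quadratic map from $\ell^2$ to $\ell^\infty$. The function $\chi$ acts coordinatewise as a $C_b^\infty$ map of $\ell^\infty$, and multiplication $\ell^\infty\times\ell^2\to\ell^2$ is bounded. So $w$ is smooth, with all derivatives bounded on bounded sets.

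Let $k_0\geq1$ be the first index with $m_{k_0}\leq1/8$. Then $|w|^2\geq\sum_{k\geq k_0}x_{k-1}^2$. This sum is at least $1$ if $k_0=1$, and equals $m_{k_0-1}>1/8$ otherwise. Thus $v=w/|w|$ has the required regularity. It is supported on the indices where $m_k<1/4$, and the restriction of $x$ to those indices has norm at most $1/2$. Therefore $|v-x|\geq v\cdot(v-x)\geq1/2$.
\end{proof}

Let $V=\ell^2\oplus\ell^2$. For $z=(x,y)\in V$, write
$$
\bar z=(x,-y),\qquad f_0(z)=\tfrac12(|x|^2-|y|^2),\qtq{so that}\nabla f_0(z)=\bar z.
$$
As a function of $(\theta,z)\in\R\times V$, $f_0$ has a line of critical points.

\begin{prop}\label{P:saddle}
There exist $c>0$ and $g\in C_b^\infty(\R\times V)$, vanishing for all sufficiently large $|z|$, such that $f(\theta,z)=f_0(z)+g(\theta,z)$ satisfies $|\nabla_{\theta,z}f|\geq c$ everywhere.
\end{prop}

\begin{proof}
We perturb the flow $\dot z=\bar z$ so that no orbit stays long near the origin. The function $f$ will be a Lyapunov function for the perturbed flow.

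\emph{Step 1: The perturbation.} Choose nonnegative $b_1\in C_c^\infty((0,1))$ and $b_2\in C_c^\infty((1,2))$ with $\int e^{2\theta}b_1\,d\theta=\int e^{-\theta}b_2\,d\theta=1$. Let $\chi:V\to[0,1]$ be a smooth radial function that equals $1$ for $|z|\leq25$ and vanishes for $|z|\geq30$. For $0\leq\theta\leq2$, consider
\begin{equation}\label{ODE}
\frac{dz}{d\theta}=\bar z+W(\theta,z),\qquad W(\theta,z)=\chi(z)\bigl(-b_2(\theta)v(e^\theta y),\,b_1(\theta)x\bigr).
\end{equation}
We claim that
\begin{equation}\label{kick}
y(0)=0\quad\Longrightarrow\quad|x(2)|\geq1.
\end{equation}
Every solution satisfies $|e^{-2}x(2)-x(0)|\leq1$, which settles the case $|x(0)|\geq2$. If $|x(0)|\leq2$, first solve with $\chi$ replaced by $1$. We find $x(\theta)=e^\theta x(0)$ on $[0,1]$, then $e^\theta y(\theta)=x(0)$ on $[1,2]$, and finally
$$
e^{-2}x(2)=x(0)-v(x(0)).
$$
This solution has $|x|\leq3e^2$ and $|y|\leq2$, so it stays where $\chi=1$ and solves \eqref{ODE}. Now \eqref{kick} follows from Lemma~\ref{L:v}.

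\emph{Step 2: Orbits leave in bounded time.} For large $N$, extend $W$ by zero to $2\leq\theta\leq N$ and then $N$-periodically. Thus $W\in C_b^\infty$. We claim that if a solution has $|z|\leq40$ at two times $\theta_0<\theta_1$, then $\theta_1-\theta_0<3N$.

If $|x|>40$ at some time, then $|x|$ increases ever after. The same holds for $|y|$ backward in time. So $|x|,|y|\leq40$ on $[\theta_0,\theta_1]$. If this interval has length at least $3N$, it contains $[(j-1)N,(j+1)N]$ for some $j\in\Z$. The flow is linear between perturbations, so
$$
|y(jN)|\leq40e^{2-N}\qtq{and}|x(jN+2)|\leq40e^{2-N}.
$$
The solution map of \eqref{ODE} from time $0$ to time $2$ is Lipschitz and does not depend on $N$. Comparison with the solution starting from $(x(jN),0)$ therefore contradicts \eqref{kick} when $N$ is large. Fix such an $N$.

\emph{Step 3: A Lyapunov function.} Let $\phi_t$ be the flow on $\R\times V$ of the vector field $Y=(1,\bar z+W)$. Choose a smooth radial function $\beta(z)\geq0$ that equals $2+\sup|W\cdot\bar z|$ for $|z|\leq30$ and vanishes for $|z|\geq40$. Set $T=3N\sup\beta$ and
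$$
g=\int_0^T\Bigl(1-\frac tT\Bigr)\beta\circ\phi_{-t}\,dt.
$$
All derivatives of $Y$ are bounded, so $g\in C_b^\infty$. Since $|Y|\lesssim1+|z|$, the function $g$ vanishes for large $|z|$. Integrating by parts and using Step~2, we get
$$
Y\cdot\nabla g=\beta-\frac1T\int_0^T\beta\circ\phi_{-t}\,dt\geq\beta-1.
$$
Considering $|z|\leq30$ and $|z|\geq30$ separately, we conclude that
$$
Y\cdot\nabla f\geq|z|^2+W\cdot\bar z+\beta-1\geq\tfrac12(1+|z|^2).
$$
Dividing by $|Y|$ gives the result.
\end{proof}

\section{Displacement by small Hamiltonians}\label{S:7}

The goal of this section is the following statement. In finite dimensions it is ruled out by the energy-capacity inequality; see \cite{LM}.

\begin{prop}\label{P:displace}
Let $\Hi$ be infinite dimensional, $B\subset\Hi$ bounded, and $\delta>0$. There is an admissible Hamiltonian $K$ with $\sup|K|\leq\delta$ whose time-one map $\varphi$ satisfies $\varphi(B)\cap B=\emptyset$.
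\end{prop}

From here on, the letters $q$ and $p$ denote position and momentum. We will move the subspace of zero momentum a definite distance away from itself. Replacing it by the graph of the gradient of a bounded function accomplishes this except near the critical set. To apply Proposition~\ref{P:saddle} there, we need a bounded function whose critical set has infinite codimension in a uniform sense. We obtain one by pulling back the height function of a sphere.

Let $\widehat V=\R e_0\oplus V$. The next lemma uses the parallel transport map, which is familiar for compact Lie groups; see \cite{TT}.

\begin{lem}\label{L:sub}
There exist a separable real Hilbert space $\mathcal Y$ and a map $\Theta\in C_b^\infty(\mathcal Y;\widehat V)$ with $|\Theta|\equiv1$ and the following property. For every $q\in\mathcal Y$ and $\nu\perp\Theta(q)$, there exists $w\in\mathcal Y$ with $D\Theta(q)w=\nu$ and $|w|=\sqrt2|\nu|$.
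\end{lem}

\begin{proof}
Let $\mathfrak g$ be the space of skew-symmetric Hilbert--Schmidt operators on $\widehat V$, and let $\mathcal Y=L^2([0,1];\mathfrak g)$. For $q\in\mathcal Y$, the solution of $\partial_tU(t,s)=q(t)U(t,s)$ with $U(s,s)=1$ is orthogonal. Put $\Theta(q)=U(1,0)e_0$. The Dyson series shows that $\Theta$ is smooth, and
$$
D\Theta(q)w=\int_0^1U(1,t)w(t)U(t,0)e_0\,dt.
$$
More generally, $D^k\Theta(q)(w_1,\dots,w_k)$ is an integral over $[0,1]^k$ of time-ordered products of the $w_j(t_j)$, separated by orthogonal operators. Its norm is therefore at most $\prod_j|w_j|$.

Given $\nu$, let $\Omega=\nu\otimes\Theta(q)-\Theta(q)\otimes\nu\in\mathfrak g$. Then $\Omega\Theta(q)=\nu$ and $|\Omega|=\sqrt2|\nu|$. The choice $w(t)=U(1,t)^{-1}\Omega U(1,t)$ has the required properties.
\end{proof}

Write $\Theta=\Theta_0e_0+\xi$ with $\xi:\mathcal Y\to V$, and let $O_\pm=\{q:\pm\Theta_0(q)>1/2\}$. For $q\in O_\pm$ and $\eta\in V$, the vector $\eta-\Theta_0^{-1}(\xi\cdot\eta)e_0$ is orthogonal to $\Theta$ and has length at most $2|\eta|$. By Lemma~\ref{L:sub}, $\eta=D\xi\,w$ for some $w$ with $|w|\leq3|\eta|$. Hence
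\begin{equation}\label{lower}
|D\xi(q)^T\eta|\geq\tfrac13|\eta|\qtq{for}q\in O_\pm.
\end{equation}
So $\Ri=D\xi^T(D\xi D\xi^T)^{-1}$ is a right inverse of $D\xi$ that is bounded on $O_\pm$ together with all its derivatives. We use it to lift Hamiltonian trajectories.

\begin{lem}\label{L:lift}
Let $k(\theta,\xi,\eta)$ be smooth, and let $(\theta,\xi;\tau,\eta)(t)$ be a trajectory of this Hamiltonian, where $\tau\in\R$ and $\eta\in V$ are the momenta conjugate to $\theta\in\R$ and $\xi\in V$. Suppose $q(t)\in O_\pm$ satisfies $\dot q=\Ri(q)\dot\xi$ and $\xi(q(0))=\xi(0)$. Put $p=D\xi(q)^T\eta$. Then $(\theta,q;\tau,p)(t)$ is a trajectory of
$$
\tilde k(\theta,q,p)=k\bigl(\theta,\xi(q),\Ri(q)^Tp\bigr).
$$
\end{lem}

\begin{proof}
Since $D\xi\,\Ri=1$, we have $\xi(q(t))=\xi(t)$ and $\Ri^Tp=\eta$. The equations for $\theta$ and $\tau$ follow, as does $\dot q=\Ri\nabla_\eta k=\nabla_p\tilde k$. Differentiating $D\xi\,\Ri=1$ in a direction $w$ gives $D\xi\,(\partial_w\Ri)=-D^2\xi(w,\Ri\,\cdot)$. Therefore
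\begin{align*}
-\nabla_q\tilde k\cdot w&=-\nabla_\xi k\cdot D\xi\,w-\eta\cdot D\xi\,(\partial_w\Ri)\nabla_\eta k\\
&=\dot\eta\cdot D\xi\,w+\eta\cdot D^2\xi(w,\dot q)=\dot p\cdot w.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:displace}]
Identify $\Hi$ unitarily with the complexification of $\R\oplus\mathcal Y$, with positions $(\theta,q)$ and momenta $(\tau,p)$. Let $L_0=\{\tau=0,\ p=0\}$. We first construct an admissible map $\varphi_0$ and a constant $c_0>0$ such that
\begin{equation}\label{off}
\varphi_0(L_0)\subset\{|(\tau,p)|\geq c_0\}.
\end{equation}

\emph{Step 1: A graph.} Choose a smooth $\gamma:\R\to\R$ with $\gamma'>0$ and $\gamma'(t)=|t|$ for $|t|\geq1/2$. Let $h=\gamma(\Theta_0)\in C_b^\infty(\mathcal Y)$. The time-one map of $-h$ carries $L_0$ to
$$
L_1=\{\tau=0,\ p=\nabla h(q)\}.
$$
If $|\Theta_0|\leq1/2$, then Lemma~\ref{L:sub} with $\nu=e_0-\Theta_0\Theta$ gives $|\nabla\Theta_0|\geq1/2$. So $|p|$ is bounded below on the part of $L_1$ lying outside $O_+\cup O_-$. On $O_\pm$, the identity $\Theta_0^2=1-|\xi|^2$ gives $h=\mp\frac12|\xi|^2+\mathrm{const}$. There $L_1$ is described by
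\begin{equation}\label{L1}
\tau=0,\qquad p=D\xi^T\eta,\qquad\eta=\mp\xi.
\end{equation}

\emph{Step 2: Removing the intersections.} In the space of the variables $(\theta,\xi;\tau,\eta)$, put
$$
z=\xi+\bar\eta\pm\eta.
$$
The map $\eta\mapsto\bar\eta\pm\eta$ is symmetric, so $(\theta,z;\tau,\eta)$ are canonical coordinates. In them, the relation $\eta=\mp\xi$ becomes $\eta=\bar z=\nabla f_0(z)$. Thus this change of coordinates turns both the maximum and the minimum of $h$ into the saddle of Section~\ref{S:6}.

Let $\chi$ be a smooth radial function on $V$ that equals $1$ for $|\eta|\leq1/20$ and vanishes for $|\eta|\geq1/10$. With $g$ from Proposition~\ref{P:saddle}, set
$$
k_\pm=-\eps^2g(\theta,z/\eps)\chi(\eta).
$$
On the support of $k_\pm$ we have $|z|\lesssim\eps$. Hence $|\xi|\leq|z|+2|\eta|\leq1/4$ there, if $\eps\in(0,1)$ is small. For small $\eps$, the trajectory of $k_\pm$ that starts with $\tau=0$ and $\eta=\bar z$ has constant $\theta$ and $z$, and
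$$
\tau(t)=t\eps^2(\partial_\theta g)(\theta,z/\eps),\qquad\eta(t)=\bar z+t\eps(\nabla_zg)(\theta,z/\eps),\qquad0\leq t\leq1.
$$
Indeed, if $(\theta,z/\eps)$ is outside the support of $g$, the trajectory is stationary. Otherwise these formulas give $|\eta(t)|\lesssim\eps$, so that $\chi=1$ nearby and Hamilton's equations hold. At time one,
\begin{equation}\label{end}
|(\tau,\eta)|=\bigl|(\eps^2\partial_\theta f,\eps\nabla_zf)(\theta,z/\eps)\bigr|\geq c\eps^2.
\end{equation}

Fix such an $\eps$. Let $\chi_1(p)$ be a smooth radial cutoff of bounded support that equals $1$ for $|p|\leq1+\sup\|D\xi\|$. Define a Hamiltonian on $\Hi$ to be $\chi_1(p)\tilde k_\pm$ for $q\in O_\pm$ and zero elsewhere. It is admissible, because it vanishes unless $|\xi(q)|\leq1/4$, whereas $|\xi|=\sqrt3/2$ on the boundary of $O_\pm$.

Its flow fixes the points of $L_1$ outside $O_+\cup O_-$. For the points \eqref{L1}, the flow is given by Lemma~\ref{L:lift}. To see this, note that the nonstationary trajectories above have $|\xi|\leq1/4$, so their lifts remain in $O_\pm$ and exist up to time one. Also $|\eta|\leq1$ on all of the trajectories, so $\chi_1=1$ near the lifts. By \eqref{lower} and \eqref{end}, the lifts end in $\{|(\tau,p)|\geq c\eps^2/3\}$. Composing with the map from Step~1 yields \eqref{off}.

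\emph{Step 3: Scaling.} As $\varphi_0$ is Lipschitz, \eqref{off} shows that it moves the slab $\{|(\tau,p)|\leq c_1\}$ off itself, for some $c_1>0$. Let $K_0$ be an admissible Hamiltonian generating $\varphi_0$. Let $\Gamma$ multiply positions by $\lambda_1>0$ and momenta by $\lambda_2>0$. By \eqref{rules}, $\varphi=\Gamma\varphi_0\Gamma^{-1}$ is generated by $\lambda_1\lambda_2K_0\circ\Gamma^{-1}$, and it moves the slab $\{|(\tau,p)|\leq\lambda_2c_1\}$ off itself. Choose $\lambda_2$ so that this slab contains $B$, and then $\lambda_1$ so that $\lambda_1\lambda_2\sup|K_0|\leq\delta$.
\end{proof}

\section{Proofs of Theorems~\ref{T:NLS}, \ref{T:weak}, and~\ref{T:squeeze}}\label{S:8}

\begin{proof}[Proof of Theorem~\ref{T:weak}]
After translations we are in the setting of Section~\ref{S:5}. Let $u$ be the curve from Proposition~\ref{P:curve}. The set $U=u^{-1}(\Phi(B(0,R_1)))$ is open, contains $0$, and is contained in $\Omega$. On $U$, put $v=\Phi^{-1}\circ u$. The chain rule gives
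$$
\partial u=P\partial v+N\db v,\qquad\db u=P\db v+N\partial v,
$$
with $P$ and $N$ evaluated at $v$. Since $A(u)=NP^{-1}$, the equation $\db u=A(u)\partial u$ becomes $(1-A(u)^2)P\db v=0$. Thus $v$ is holomorphic, and by \eqref{PN} we have $|\partial u|^2-|\db u|^2=|\partial v|^2$ on $U$.

For $0<\rho<R_1$, the set $\{|v|\leq\rho\}=u^{-1}(\Phi(\overline{B(0,\rho)}))$ is closed in $\C$ and bounded. The integrand in \eqref{upper} is nonnegative, so Lemma~\ref{L:Lelong} gives
$$
\pi\rho^2\leq\int_U|\partial v|^2\leq\Area(\Sigma').
$$
Shrinking $\Sigma'$ to $\Sigma$ and letting $\rho\uparrow R_1$ yields $\Area(\Sigma)\geq\pi R_1^2$. Finally, let $R_1\uparrow R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:NLS}]
By Proposition~\ref{P:symp}, $S_I$ is a symplectic embedding of $B(z_*,R)$. By Propositions~\ref{P:weak} and~\ref{P:bounds}, it satisfies \eqref{W}. So Theorem~\ref{T:weak} applies.
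\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:squeeze}]
We use three finite-dimensional devices: the commutator argument of \cite{EP}, wrapping \cite{LM}, and extension after restriction \cite{EH}. We give the details, since uniform bounds are at issue.

Write $\Hi=\C l\oplus\Hi'$, with points $(s+i\sigma,z)$. Fix $\delta>0$ with $5\delta<\pi r^2$. Choose $n\in\mathbb N$ and an area-preserving linear map $M$ of $\C$ that takes the disc of radius $2R$ into $\{|s|\leq n,\ |\sigma|\leq\delta\}$.

\emph{Step 1: Many disjoint copies of a ball.} Fix a unit vector $e\in\Hi'$. Cutting off a linear Hamiltonian gives an admissible map $T$ of $\Hi'$, equal to the identity outside a ball $B'\supset\overline{B(0,2R)}$, such that
$$
T^kz=z+5Rke\qtq{for}|z|\leq2R\text{ and }|k|\leq2n+1.
$$
By Proposition~\ref{P:displace}, there is an admissible $K$ with $\sup|K|\leq\delta/2$, vanishing for $t$ near $0$ and $1$, whose flow satisfies $\varphi_1(B')\cap B'=\emptyset$. By \eqref{rules}, the isotopy $\psi_t=T\varphi_tT^{-1}\varphi_t^{-1}$ is generated by the admissible Hamiltonian
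$$
L_t=K_t\circ T^{-1}-K_t\circ\psi_t^{-1},\qquad|L_t|\leq\delta.
$$
If $z\in B'$, then $\varphi_1^{-1}z\notin B'$, so $T^{-1}$ fixes $\varphi_1^{-1}z$ and $\psi_1z=Tz$. As $T$ preserves $B'$, we have $\psi_1^k=T^k$ on $B'$ for all $k\in\Z$. Extend $L_t$ to $t\in\R$ with period one. Its flow then satisfies $\psi_{t+k}=\psi_t\psi_1^k$.

\emph{Step 2: Wrapping.} Define
$$
\Lambda(s,\sigma,z)=\bigl(s,\ \sigma-L_s(\psi_sz),\ \psi_sz\bigr),\qquad\Pi(s,\sigma)=\sqrt{\frac{\sigma+3\delta}\pi}\,e^{-2\pi is}.
$$
The pull-back of the symplectic form $\omega'$ of $\Hi'$ under $(s,z)\mapsto\psi_sz$ is $\omega'+ds\wedge d(L_s\circ\psi_s)$. Hence the diffeomorphism $\Lambda$ is symplectic. The map $\Pi$ is an area-preserving local diffeomorphism. It wraps the strip $|\sigma|\leq2\delta$ around the annulus $\delta\leq\pi|w|^2\leq5\delta$. Consequently,
$$
\Xi=(\Pi\times\id)\circ\Lambda\circ(M\times\id):B(0,2R)\to\Hi
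$$
is a symplectic local diffeomorphism of class $C_b^\infty$, and $|\langle l,\Xi\rangle|<r$.

We claim that $|x-x'|\lesssim|\Xi(x)-\Xi(x')|$. The domain is bounded, so we may assume that $\rho=|\Xi(x)-\Xi(x')|$ is small. Let $(s,\sigma,z)$ and $(s',\sigma',z')$ be the images of $x$ and $x'$ under $M\times\id$. Comparing the first components of $\Xi$ gives
$$
s-s'=k+O(\rho),\qquad\sigma-L_s(\psi_sz)=\sigma'-L_{s'}(\psi_{s'}z')+O(\rho),
$$
for an integer $k$ with $|k|\leq2n+1$. Comparing the second components then gives $|\psi_{s'}\psi_1^kz-\psi_{s'}z'|\lesssim\rho$, whence $|z+5Rke-z'|\lesssim\rho$. The left side is at least $R$ unless $k=0$. So $k=0$, and the differences $s-s'$, $z-z'$, and $\sigma-\sigma'$ are all $O(\rho)$. This proves that $\Xi$ is a bi-Lipschitz embedding.

\emph{Step 3: Extension.} For $0<t\leq1$, consider the maps
$$
x\mapsto t\,\Xi(0)+\frac{\Xi(tx)-\Xi(0)}t=t\,\Xi(0)+\int_0^1D\Xi(\lambda tx)x\,d\lambda.
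$$
They join $D\Xi(0)$ to $\Xi$. Since $\Lambda=\id$ near $s=0$, we have $D\Xi(0)\in SL_2(\R)\times\{\id\}$, which is a connected group. Concatenating and reparametrizing, we obtain symplectic embeddings $\Xi_t$ of $B(0,2R)$ with $\Xi_0=\id$ and $\Xi_1=\Xi$. They are uniformly bi-Lipschitz and jointly of class $C_b^\infty$ in $(t,x)$. By the inverse function theorem, their inverses also have bounded derivatives of every order.

The one-form $\omega(\partial_t\Xi_t,D\Xi_t\,\cdot)$ on $B(0,2R)$ is closed, because $\partial_t\Xi_t^*\omega=0$. Integration along rays gives a primitive $h_t$, jointly of class $C_b^\infty$. Let $\chi$ be a smooth radial cutoff that equals $1$ on $B(0,R)$ and vanishes outside $B(0,3R/2)$. Define
$$
H_t=(\chi h_t)\circ\Xi_t^{-1}\ \text{ on }\Xi_t(B(0,2R)),\qquad H_t=0\ \text{ elsewhere}.
$$
By completeness and the bi-Lipschitz bound, the set $\{(t,\Xi_t(x)):|x|\leq3R/2\}$ is closed in $[0,1]\times\Hi$. It lies in the open set $\{(t,\Xi_t(x)):|x|<2R\}$. So $H$ is smooth, admissible, and of bounded support. For $|x|<R$, the curve $t\mapsto\Xi_t(x)$ solves Hamilton's equations for $H$. The time-one map $\Phi$ therefore agrees with $\Xi$ on $B(0,R)$, which proves the first assertion.

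\emph{Step 4: Conservation of mass.} Choose $\rho\geq R$ so that $H_t(w)=0$ for $|w|\geq\rho$. On $\Hi\oplus\C\cong\Hi$, with points $(w,\zeta)$ and $\vartheta=\arg\zeta$, define
$$
\widetilde H_t(w,\zeta)=\beta\bigl(|(w,\zeta)|\bigr)H_t(e^{-i\vartheta}w),
$$
where $\beta\in C_c^\infty((7\rho,13\rho))$ equals $1$ on $[8\rho,12\rho]$. We have $|\zeta|\geq6\rho$ on the support, so $\widetilde H$ is admissible. It is invariant under phase rotations, so its flow conserves the norm. Hence $\beta=1$ near each trajectory that starts in $B((0,10\rho),R)$. There $\widetilde H$ does not depend on $|\zeta|$, so $\vartheta$ is constant, and $w(1)=e^{i\vartheta}\Phi(e^{-i\vartheta}w(0))$. It follows that $|\langle l,w(1)\rangle|<r$.
\end{proof}

\end{document}
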